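\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Conjugate points and positive scalar curvature\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjugate radius of a complete Riemannian $n$-manifold with scalar
curvature at least $n(n-1)$ is shown to be bounded in terms of $n$ alone.
The estimate is local, and it leads to a Hopf type theorem for open
manifolds of non-negative scalar curvature.
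\end{abstract}

\section{Introduction and results}

In this paper we prove that, on a complete manifold of any dimension, a
positive lower bound for the scalar curvature forces conjugate points to
appear within a bounded length. For closed $n$-manifolds this is a theorem of
L~Green \cite{G2}: if $\Scal\ge n(n-1)$ then the conjugate radius is at most
$\pi$. His method, which goes back to E~Hopf \cite{H} and to \cite{G1}, is to
average over the unit tangent bundle. On an open manifold the average acquires
error terms, and it has been an open question whether any bound survives. The
question is stated in this form by Ge and Zhang \cite{GZ}. Shen \cite{Sh}
conjectured that in the open case the conjugate radius is less than $\pi$, and
Gromov \cite{Gr2} that it is at most $\pi\sqrt{(n-2)/n}$.

Green's bound is known under several additional hypotheses: a lower Ricci
bound with subexponential volume growth \cite{Sh}, non-negative Ricci
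curvature \cite{Z}, finite volume with an integrability condition \cite{K},
and vanishing of the bottom $\lambda_0$ of the spectrum of the Laplacian
\cite{GZ}. The last paper also gives a finite bound when $\lambda_0<n$.
C~Li \cite{CL} obtained Gromov's constant for non-negative Ricci curvature,
and R~Li \cite{RL} treated positive bi-Ricci curvature in low dimensions. With
no additional hypothesis, the three-dimensional case was settled by Ge and Li
\cite{GL}, and then with the sharp constant by Liu \cite{L}. We know of no
earlier unconditional bound in any dimension $n\ge4$.

We answer the question of finiteness for every $n$. Our constant is far from
sharp, so the constants conjectured by Shen and Gromov are not established
here.

The main analytic tool is the local stretching theorem from OpenAI's proof of
Gromov's width conjecture \cite{O1}, which we quote without proof. Together
with Berger's coning argument, the width theorem itself bounds the {\em
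injectivity} radius. But it is a theorem about complete manifolds, whereas a
large conjugate radius provides only an incomplete ball in a tangent space. We
combine stretching with an index argument on this ball. The part of \cite{O1}
that deals with singular minimal hypersurfaces is not used.

We now fix the notation. Throughout, $(M,g)$ is a smooth, complete, connected
Riemannian manifold without boundary, of dimension $n\ge2$. Its conjugate
radius $\conj(M)$ is the infimum of the lengths of geodesic segments with
conjugate endpoints. For an open set $\Omega\subset M$ and $a>0$ put
\begin{equation}
\Lambda_a(\Omega)=\inf\Big\{\int_M\big(a|d\varphi|^2+\Scal\,\varphi^2\big):
\ \varphi\in C_c^\infty(\Omega),\ \int_M\varphi^2=1\Big\}.
\end{equation}
This is non-decreasing in $a$, and $\Lambda_a(\Omega)\ge\inf_\Omega\Scal$.

\medskip
\noindent{\em Example 1.} For $n\ge4$ take the product of a hyperbolic plane
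of curvature $-\kappa$ with a round $(n-2)$-sphere, whose radius is chosen so
that $\Scal=n(n-1)$. Then $\lambda_0=\kappa/4$. Thus the hypothesis on the
scalar curvature puts no restriction on $\lambda_0$, which is the quantity
that measures the error in Green's average.

\medskip
\noindent{\em Definition.} The open ball $B(p,R)\subset M$ is called {\em
free} if it contains no geodesic segment of length less than $R$ with
conjugate endpoints.

\medskip
If $R\le\conj(M)$ then all balls of radius $R$ are free. The following
estimate was proved for $n=3$, with explicit constants and for all $a<6$, in
\cite{L}.

\begin{theorem}\label{T1}
For every $n\ge2$ and $0<a<4$ there is a constant $C(n,a)$ such that every
free ball in an $n$-dimensional manifold satisfies
$$\Lambda_a\big(B(p,R)\big)\le \frac{C(n,a)}{R^2}.$$
\end{theorem}

\begin{theorem}\label{T2}
For every $n\ge2$ there is a constant $c_n$ such that any ball of radius $c_n$
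on which $\Scal\ge n(n-1)$ contains a geodesic segment of length less than
$c_n$ with conjugate endpoints. In particular, every complete $n$-manifold
with $\Scal\ge n(n-1)$ has
$$\conj(M)<c_n .$$
For an open manifold it is enough that the curvature bound holds outside a
compact set.
\end{theorem}

Theorem \ref{T1} supplies the test functions which are missing from Hopf's
integration argument on an open manifold. In this way we obtain

\begin{theorem}\label{T3}
Suppose that $M$ has no conjugate points.
\begin{enumerate}
\item One has $\inf_M\Scal\le-4\lambda_0(M)$.
\item Suppose also that $\Scal\ge0$ and $|\Rm|+|\nabla\Rm|\le\kappa$. Then for
all $r,\varepsilon>0$ there is $R=R(n,\kappa,r,\varepsilon)$ such that every
ball of radius $R$ contains the centre of a ball of radius $r$ on which
$|\Rm|\le\varepsilon$.
\item If $\Scal\ge0$ and the isometry group of $M$ acts cocompactly, then $M$
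is flat.
\end{enumerate}
\end{theorem}

The first assertion can also be deduced from the spectral width theorem of
\cite{O2}. In the third, the group need not be discrete or unimodular, so
there may be no finite invariant measure to average over.

Section 2 contains two lemmas on scalar curvature and the topological
information carried by a free ball. Section 3 is devoted to the three
theorems, and Section 4 to comments and questions.

\section{Wide bands and free balls}

For a Riemannian metric $h$ and a smooth function $t$ we write
\begin{equation}
\D(h,t)=\Scal_h+2\Delta_ht-|dt|_h^2 .
\end{equation}
Note that $\D(s^2h,t)=s^{-2}\D(h,t)$ for constant $s>0$. We shall use the
following result, stated under the name ``Local stretching'' in
\cite[Section 3]{O1}.

\medskip
\noindent{\bf Stretching theorem.} {\em Fix $m\ge2$ and $0<\delta<1/10$. There
are constants $W,T\ge1$, depending only on $m$ and $\delta$, with the
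following property. Let $b$ be a complete smooth metric on an $m$-manifold
without boundary, let $h\ge b$ be a smooth metric, and let $t\ge T$ be a
smooth function. Let $A$ be a non-empty compact set and $B$ a non-empty closed
set with $\dist_b(A,B)\ge W$. Then for every $0<\eta<\delta$ there are smooth
$h'\ge h$ and $t'\ge t$ such that $\dist_{h'}(A,B)\ge1.004\,W$ and, at every
point,}
\begin{equation}\label{stretch}
\D(h',t')\ge\D(h,t)+(t'^2-t^2)-\delta\,(\tr_hb-\tr_{h'}b)\,t'^2-\eta\,t'^2 .
\end{equation}

No curvature hypothesis is made here. Hence the theorem can be applied when
the scalar curvature is positive on only a part of the manifold. We iterate it
as in \cite{O1}, and give the argument because we need a pointwise conclusion.

\begin{lemma}\label{L1}
For every $m\ge2$ there is a constant $\tau_m$ with the following property.
Let $h$ be a complete metric on an $m$-manifold without boundary. For
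$1\le i\le k$ let $A_i$ be compact and $B_i$ closed, both non-empty, with
$\dist_h(A_i,B_i)\ge r>0$. Then for every $L$ there are a smooth metric
$h'\ge h$ and a smooth function $t$ such that
$$\dist_{h'}(A_i,B_i)\ge L\quad\mbox{for all }i,\qquad
\D(h',t)\ge\Scal_h-\tau_m^2/r^2 .$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L1}}

Take $\delta=1/(400m)$, $\eta=\delta/(k+1)$, $q=1.004$ and $\tau_m=TW$. After
rescaling we may assume $r=W$. We construct $h_j\ge h$ and $t_j\ge T$, for
$j=0,1,\ldots$, such that
\begin{equation}\label{round}
\dist_{h_j}(A_i,B_i)\ge q^jW\quad\mbox{for all }i,\qquad
\D(h_j,t_j)\ge\Scal_h-T^2+q^{-2j}t_j^2 .
\end{equation}
The lemma follows by taking $j$ large. For $j=0$ we use $h_0=h$ and $t_0=T$.

Suppose (\ref{round}) holds, and put $b=q^{-2j}h_j$ and
$V=q^{2j}(\Scal_h-T^2)$. Then $\dist_b(A_i,B_i)\ge W$ and
$\D(b,t_j)\ge V+t_j^2$. Starting from $(b_0,s_0)=(b,t_j)$, apply the
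stretching theorem to the pairs $(A_i,B_i)$ in turn, always with the
background $b$. Call the results $(b_i,s_i)$. We claim that
$$\D(b_i,s_i)\ge V+\alpha_is_i^2,\qquad\mbox{where}\quad
\alpha_i=1-\delta\,(m-\tr_{b_i}b)-i\eta .$$
This is true for $i=0$. Since $\alpha_{i-1}\le1$ and $s_i\ge s_{i-1}$, we have
$$\alpha_{i-1}s_{i-1}^2+(s_i^2-s_{i-1}^2)\ge\alpha_{i-1}s_i^2,$$
and so (\ref{stretch}) carries the claim from $i-1$ to $i$.

Now $\alpha_k\ge1-\delta m-\delta\ge0.995>q^{-2}$. Each step enlarges the
metric, so $\dist_{b_k}(A_i,B_i)\ge qW$ for all $i$. Therefore
$h_{j+1}=q^{2j}b_k$ and $t_{j+1}=s_k$ satisfy (\ref{round}). $\Box$

\medskip
The next lemma is a coarse form of Gromov's cube inequality with a weight. The
method is that of Gromov and Lawson \cite{GrL}, with a potential in place of a
twisting bundle; compare \cite{WXY}.

\begin{lemma}\label{L2}
Let $m\ge3$ be odd and let $K\subset\R^m$ be a compact convex set with
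non-empty interior. Let a metric $h$, a function $t$ and a map $G$ with values
in $\R^m$ be smooth near $K$. Suppose that $|G|\ge2$ on $\partial K$, that
$G/|G|:\partial K\to S^{m-1}$ has non-zero degree, and that the operator norm
satisfies $\|dG\|_h\le\varepsilon$ on $K$. Then
$$\min_K\D(h,t)\le4\pi^2m^2\varepsilon^2 .$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L2}}

Extend the data smoothly from $K$ to $\R^m$, with $|G|\ge1$ outside $K$. We
may arrange that outside a large ball $h$ is Euclidean, $t$ is constant and
$G$ is constant along rays.

Put $\beta=\pi m\varepsilon$. Given $\theta_0\in(1,\pi/2)$, choose a smooth
function $\theta$ on $[0,\infty)$ with $0\le\theta'\le\pi$, such that
$\theta(s)=s$ near $0$ and $\theta(s)=\theta_0$ for $s\ge1$. Define the smooth
map
$$F=\beta\,\tan\theta(|G|)\,\frac{G}{|G|} .$$
Both $(\tan\theta)'$ and $s^{-1}\tan\theta$ are at most $\pi/\cos^2\theta$.
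Hence on $K$
\begin{equation}\label{inside}
\sum_{j=1}^m|dF_j|\le\frac{m\varepsilon\beta\pi}{\cos^2\theta}=\beta^2+|F|^2 .
\end{equation}
Outside $K$ we have $|F|=\beta\tan\theta_0$ and
$\sum|dF_j|\le C\tan\theta_0$, with $C$ independent of $\theta_0$. Also
$\D(h,t)$ is bounded. We fix $\theta_0$ so near to $\pi/2$ that the function
$$P=\tfrac14\D(h,t)+|F|^2-\sum_j|dF_j|$$
is at least $1$ outside $K$. If the lemma were false, then by (\ref{inside})
$P$ would be positive on $K$ as well.

Let $\gamma_1,\ldots,\gamma_m$ be Hermitian matrices of size $2^{(m-1)/2}$
with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$, and put
$\Phi=\sum F_j\gamma_j$. Let $D$ be the Dirac operator of $h$, acting on
spinors with values in $\mathbb C^{2^{(m-1)/2}}$. By the index theorem of
Callias \cite{C,A}, the operator $D+i\Phi:H^1\to L^2$ is Fredholm, and its
index is, up to sign, the degree of $F/|F|$ on a large sphere. This degree is
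not zero. So there is $\psi\ne0$ in $H^1$ with $(D\pm i\Phi)\psi=0$ for one of
the signs.

We have $\Phi^2=|F|^2$ and $\|[D,\Phi]\|\le\sum|dF_j|$ pointwise. Put
$\varphi=|\psi|$. The Lichnerowicz formula and Kato's inequality give
$$0\ge\int|d\varphi|^2+\Big(\tfrac14\Scal_h+|F|^2-\sum_j|dF_j|\Big)\varphi^2 .$$
On the other hand,
$$\int\big(2\Delta t-|dt|^2\big)\varphi^2
=\int\big(-4\varphi\langle d\varphi,dt\rangle-|dt|^2\varphi^2\big)
\le4\int|d\varphi|^2 .$$
It follows that $\int P\varphi^2\le0$, a contradiction. $\Box$

\medskip
Let us turn to a free ball $B(p,R)$. Put
$$Y=\{x\in T_pM:|x|<R\},\qquad \rho=R/3 .$$
The map $\exp_p$ is a local diffeomorphism on $Y$, and we give $Y$ the
pulled-back metric. For the rest of this section, geodesics, balls and the
distance $d$ refer to this metric. By the Gauss lemma $d(0,x)=|x|$. The
following statement is close to a result of Xu \cite{X}. The device of moving
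the base point is also used in \cite{L}.

\begin{lemma}\label{L3}
If $|x|<\rho$ and $d(x,y)<\rho$, then there is exactly one geodesic of length
less than $\rho$ from $x$ to $y$. It is minimizing and depends continuously on
$y$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L3}}

Let $|z|<\rho$ and let $w\in T_zY$ have length less than $2\rho$. The geodesic
with initial velocity $w$ exists up to time one, because it stays in the
compact ball of radius $|z|+|w|<R$ about $0$. It projects to a segment in
$B(p,R)$ of length less than $R$, so its endpoints are not conjugate. Thus
$E(z,w)=(z,\exp_zw)$ is a local diffeomorphism on the set of these pairs.

By the Gauss lemma, a piecewise smooth path from $z$ of length $l<2\rho$ lifts
through $\exp_z$ to a unique path in $T_zY$ starting at the origin, and the
lift stays in the closed ball of radius $l$. Using local inverses of $E$, one
sees that the lift depends continuously on the path and its initial point. In
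particular, any path from $x$ to $y$ of length $l<\rho$ yields a geodesic from
$x$ to $y$ of length at most $l$.

Let $c_0,c_1:[0,1]\to Y$ be two geodesics from $x$ to $y$ of length less than
$\rho$. For $0\le s\le1$, follow the radial segment from $sx$ to $x$ and then
$c_i$. This path has length less than $2\rho$. Let $w_i(s)\in T_{sx}Y$ be the
endpoint of its lift. Then
$$E(sx,w_0(s))=(sx,y)=E(sx,w_1(s)).$$
As $E$ is locally injective, the set of $s$ with $w_0(s)=w_1(s)$ is open and
closed. It contains $0$, because the exponential map of $Y$ at $0$ is the
identity. So it contains $1$, which means $\dot c_0(0)=\dot c_1(0)$.

This proves uniqueness, and minimality follows from the previous paragraph.
Finally, $\exp_x$ is an injective local diffeomorphism on the ball of radius
$\rho$, which gives continuity. $\Box$

\medskip
Assume now that $n$ is even. Put
$$\Sigma=\{|x|=\rho/2\},\qquad r=\frac{\rho}{9n}=\frac{R}{27n}.$$
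Triangulate $\Sigma$, with vertices $x_1,\ldots,x_k$ and simplices of diameter
at most $\xi<r$. We take $\xi$ so small that every point at distance at most
$n\xi$ from a point $x\in\Sigma$ is at Euclidean distance less than $\rho/2$
from $x$.

Let $\N$ be the simplicial complex whose simplices are the sets of vertices
with mutual distances at most $4r$. We realize it in the standard simplex of
$\R^k$. It contains the triangulated sphere $\Sigma$ as a subcomplex. We have
no bound for its dimension, and so we cannot expect to map all of it back to
$Y$ with controlled distances. However, its $n$-skeleton $\N^{(n)}$ can be
mapped back, by Berger's coning argument \cite{Be,Gr1}.

Define $\sigma:\N^{(n)}\to Y$ by induction on the dimension. Vertices go to
themselves. A simplex with vertices $x_{i_0},\ldots,x_{i_j}$, where
$i_0<\cdots<i_j$, is mapped as the geodesic cone from $x_{i_0}$ over the image
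of the opposite face. That image lies within $4r(j-1)$ of $x_{i_1}$, and hence
within $4rj$ of $x_{i_0}$. Since $4rn<\rho/2$, Lemma \ref{L3} applies. The
cone lies within $4rj$ of $x_{i_0}$ too, and so it avoids $0$. The definitions
agree on common faces, so $\sigma$ is a continuous map into $Y\setminus\{0\}$.

The same estimate, with $\xi$ in place of $4r$, shows that $\sigma$ moves the
points of $\Sigma$ by at most $n\xi$. Hence $\sigma|_\Sigma$ is linearly
homotopic to the inclusion in $T_pM\setminus\{0\}$. Consequently
$$[\Sigma]\ne0\quad\mbox{in}\quad
H_{n-1}(\N^{(n)};\mathbb Q)=H_{n-1}(\N;\mathbb Q).$$
By a theorem of Serre \cite{Se}, a rational cohomology class of odd degree on
a finite complex has a non-zero multiple which is induced by a map to the
sphere of that dimension. As $n-1$ is odd, there is a continuous map
$Q_0:\N\to S^{n-1}$ whose restriction to $\Sigma$ has non-zero degree.

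Let $\mathcal C\subset[0,1]^k$ be the compact set of those $z$ for which
$\max z_i=1$ and $\{x_i:z_i>0\}$ is a simplex of $\N$. Choose a polynomial map
$Q:\R^k\to\R^n$ with
\begin{equation}\label{approx}
\Big|Q(z)-3Q_0\Big(z\big/\textstyle\sum_iz_i\Big)\Big|\le1
\qquad\mbox{on }\mathcal C .
\end{equation}
Call a continuous map $f=(f_1,\ldots,f_k):\Sigma\to[0,1]^k$ {\em admissible}
if $f_i=1$ where $d(\cdot,x_i)\le r$ and $f_i=0$ where $d(\cdot,x_i)\ge2r$.

Let $f$ be admissible and $x\in\Sigma$. The vertices $x_i$ with $f_i(x)>0$ lie
within $2r$ of $x$, so they form a simplex of $\N$. They include all the
vertices of a simplex of $\Sigma$ containing $x$, and for these $f_i(x)=1$.
Thus $f(x)\in\mathcal C$, and $f/\sum f_i$ is linearly homotopic in $\N$ to
the inclusion of $\Sigma$. In view of (\ref{approx}), we have proved

\begin{theorem}\label{T4}
Let $n$ be even and let $B(p,R)$ be free. There are points
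$x_1,\ldots,x_k\in\Sigma$ and a smooth map $Q:\R^k\to\R^n$ such that, for
every admissible $f$, one has $|Q\circ f|\ge2$ on $\Sigma$, and the map
$Q\circ f/|Q\circ f|:\Sigma\to S^{n-1}$ has non-zero degree.
\end{theorem}

Neither $k$ nor the Lipschitz constant of $Q$ is bounded in terms of $n$. This
will not matter, since $Q$ does not depend on $f$, and the loss of curvature
in Lemma \ref{L1} depends on neither $k$ nor $L$.

\section{Proofs of the main theorems}

Theorem \ref{T1} is obtained by feeding the bands of Theorem \ref{T4} into
Lemmas \ref{L1} and \ref{L2}. The other two theorems are deduced from it.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}}

We may assume that $n$ is even. Indeed, the ball of radius $R$ about $(p,0)$
in $M\times\R$ is free. By integrating over the slices $M\times\{s\}$, one
sees that its $\Lambda_a$ is at least $\Lambda_a(B(p,R))$.

Choose an odd integer $N\ge1$ with $a_N:=4N/(N+1)\ge a$, and put $m=n+N$. Take
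a connected smooth domain $\Omega$, relatively compact in $B(p,R)$, which
contains the closed ball of radius $\rho$ about $p$. Let $u>0$ be the first
Dirichlet eigenfunction of $-a_N\Delta+\Scal$ on $\Omega$. Its eigenvalue is
at least $\Lambda:=\Lambda_a(B(p,R))$.

Pull $g$ and $u$ back by $\exp_p$. On a neighbourhood of
$\{|x|\le\rho\}\times\T^N$ in $Y\times\T^N$ consider the warped product
$$h=g+u^{4/(N+1)}\big(dy_1^2+\cdots+dy_N^2\big).$$
With this exponent the terms containing $|du|^2$ cancel in the formula for its
scalar curvature, and
\begin{equation}\label{warp}
\Scal_h=\Scal_g-a_N\frac{\Delta u}{u}\ge\Lambda .
\end{equation}
Extend $h$ from $\{|x|\le\rho\}\times\T^N$ to a complete metric on
$Y\times\T^N$, in any way. With $x_i$ and $Q$ as in Theorem \ref{T4}, put
$$A_i=\{d(\cdot,x_i)\le r\}\times\T^N,\qquad
B_i=\{d(\cdot,x_i)\ge2r\}\times\T^N .$$
A path from $A_i$ stays in the region where $h$ is the warped product until it
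first meets $B_i$. There the projection to $Y$ does not increase lengths.
Hence $\dist_h(A_i,B_i)\ge r$.

Fix $L$, and let $h'$ and $t$ be given by Lemma \ref{L1}. By (\ref{warp}),
\begin{equation}\label{reserve}
\D(h',t)\ge\Lambda-\tau_m^2/r^2\qquad\mbox{on }\{|x|\le\rho\}\times\T^N .
\end{equation}
Smoothing a cut-off of $\dist_{h'}(\cdot,A_i)$, we obtain smooth functions
$f_i:Y\times\T^N\to[0,1]$ such that $f_i=1$ on $A_i$, $f_i=0$ on $B_i$ and
$|df_i|_{h'}\le4/L$.

Lift $h'$, $t$ and $f=(f_1,\ldots,f_k)$ to $Y\times\R^N\subset\R^m$. For
$\ell>0$ put
$$K=\{|x|\le\rho/2\}\times\{|y|\le2\ell\},\qquad
G(x,y)=\big(Q(f(x,y)),\,y/\ell\big).$$
For each $y$ the restriction of $f(\cdot,y)$ to $\Sigma$ is admissible. So
$|G|\ge2$ on $\partial K$. The same holds when $f(x,y)$ is replaced by
$f(x,sy)$ with $0\le s\le1$. For $s=0$ the map is a product, and its degree on
$\partial K$ is non-zero by Theorem \ref{T4}. Thus $G/|G|$ has non-zero degree
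on $\partial K$.

Let $C_Q$ be the Lipschitz constant of $Q$ on $[0,1]^k$. Let $C_L$ be the
maximum of $\|dy\|_{h'}$ on the compact set $\{|x|\le\rho/2\}\times\T^N$. Then
on $K$
$$\|dG\|_{h'}\le\frac{4\sqrt k\,C_Q}{L}+\frac{C_L}{\ell}.$$
Given $\varepsilon>0$, we make this less than $\varepsilon$ by choosing first
$L$ and then $\ell$. Since $m$ is odd, Lemma \ref{L2} and (\ref{reserve}) give
$$\Lambda-\tau_m^2/r^2\le4\pi^2m^2\varepsilon^2 .$$
As $\varepsilon$ is arbitrary,
\begin{equation}\label{const}
\Lambda\le\frac{(27\,n\,\tau_m)^2}{R^2},
\end{equation}
which is the required estimate. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}}

Choose $c_n$ with $n(n-1)c_n^2>C(n,2)$. If $\Scal\ge n(n-1)$ on $B(p,c_n)$,
then
$$\Lambda_2(B(p,c_n))\ge n(n-1)>C(n,2)/c_n^2 .$$
By Theorem \ref{T1} this ball is not free. For the last assertion, note that
an open complete manifold contains balls of radius $c_n$ outside any compact
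set. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T3}}

All balls are free. Letting $R\to\infty$ in Theorem \ref{T1}, we get
$$a\lambda_0(M)+\inf_M\Scal\le\Lambda_a(M)\le0$$
for every $a<4$. This proves the first assertion.

For the second we use Green's solution of the Riccati equation \cite{G1,E}.
For a unit vector $v$, let $c_v$ be its geodesic and let
$J_v=\Rm(\cdot,v)v$ be the Jacobi operator on $v^\perp$. Let $U_s(v)$ be the
value at time $0$ of $Z'Z^{-1}$, where $Z$ is a matrix Jacobi field along
$c_v$ with $Z(-s)=0$ and $Z'(-s)$ invertible. These operators are symmetric
and continuous in $v$. They decrease as $s>0$ grows, and are bounded below by
$U_{-1}(v)$. Their limit $U$ as $s\to+\infty$ is therefore measurable and
locally bounded on the unit tangent bundle $SM$. Along every geodesic it
satisfies
\begin{equation}\label{riccati}
U'+U^2+J=0 .
\end{equation}

Let $\mu$ be the Liouville measure, normalized so that it projects to the
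Riemannian volume. It is invariant under the geodesic flow, so we may
integrate by parts along the flow against compactly supported functions. Take
$\varphi\in C_c^\infty(M)$, multiply the trace of (\ref{riccati}) by
$\varphi^2$, and integrate. Since $(\tr U)^2\le(n-1)|U|^2$, we find
\begin{align*}
\int_{SM}\varphi^2\big(|U|^2+\Ric(v,v)\big)\,d\mu
&=2\int_{SM}\varphi\,d\varphi(v)\,\tr U\,d\mu\\
&\le\int_{SM}\Big(\tfrac12\varphi^2|U|^2+2(n-1)\,d\varphi(v)^2\Big)d\mu .
\end{align*}
The means of $\Ric(v,v)$ and $d\varphi(v)^2$ over a fibre are $\Scal/n$ and
$|d\varphi|^2/n$. As $\Scal\ge0$, this gives
\begin{equation}\label{hopf}
\int_{SM}\varphi^2|U|^2\,d\mu\le4\int_M|d\varphi|^2 .
\end{equation}

Fix $p\in M$ and $R\ge1$. By Theorem \ref{T1} with $a=2$, and again because
$\Scal\ge0$, there is $\varphi\in C_c^\infty(B(p,R))$ with
\begin{equation}\label{test}
\int_M\varphi^2=1,\qquad\int_M|d\varphi|^2\le C(n,2)/R^2 .
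\end{equation}
Now multiply (\ref{riccati}) by $\varphi^2J$, take the trace and integrate.
Since $J$ and $J'$ are bounded in terms of $n$ and $\kappa$,
\begin{align*}
\int_{SM}\varphi^2|J|^2\,d\mu
&=\int_{SM}\Big(\tr\big(U(\varphi^2J)'\big)-\varphi^2\tr(JU^2)\Big)d\mu\\
&\le C\int_{SM}\Big(|\varphi|\,|d\varphi|\,|U|+\varphi^2|U|
+\varphi^2|U|^2\Big)d\mu .
\end{align*}
By (\ref{hopf}), (\ref{test}) and the Cauchy--Schwarz inequality, the last
expression is at most $C/R$. A curvature tensor is determined by its Jacobi
operators, so the mean of $|J_v|^2$ over a fibre is at least $c(n)|\Rm|^2$,
with $c(n)>0$. Hence
\begin{equation}\label{small}
\int_M\big(|d\varphi|^2+|\Rm|^2\varphi^2\big)\le C(n,\kappa)/R .
\end{equation}

Suppose that for every $x\in B(p,R)$ the ball $B(x,r)$ contains a point where
$|\Rm|>\varepsilon$. Then $|\Rm|\ge\varepsilon/2$ on a ball of radius
$\min(1,\varepsilon/(2\kappa))$ inside $B_x=B(x,r+1)$. By the Bishop--Gromov
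inequality, this small ball occupies a definite fraction of the volume of
$B_x$. Buser's Poincar\'e inequality \cite{Bu} on $B_x$ therefore gives
$$\int_{B_x}\varphi^2\le C\int_{B_x}\big(|d\varphi|^2+|\Rm|^2\varphi^2\big),
\qquad C=C(n,\kappa,r,\varepsilon).$$
Let $x$ run over a maximal $1$-separated subset of $B(p,R)$. The balls $B_x$
cover $B(p,R)$, with multiplicity bounded in terms of $n$, $\kappa$ and $r$.
Summing and using (\ref{small}), we obtain
$1\le C(n,\kappa,r,\varepsilon)/R$. This is false for large $R$, and the
second assertion follows.

If the isometry group acts cocompactly, then $\Rm$ and $\nabla\Rm$ are
bounded. Moreover, for some $r$ every ball of radius $r$ meets every orbit.
The second assertion then gives $\sup|\Rm|\le\varepsilon$ for every
$\varepsilon>0$. $\Box$

\section{Discussion and some open questions}

\begin{enumerate}
\item Let $n'$ be the even one of the numbers $n$, $n+1$. By (\ref{const})
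with $N=1$, one can take $c_n=45\,\tau_{n'+1}$ in Theorem \ref{T2}. So all the
growth of our constant with the dimension comes from Lemma \ref{L1}. The
conjectures of Shen and Gromov predict a bound independent of $n$. It would be
interesting to prove such a bound, even with a constant larger than $\pi$.

\item The absence of conjugate points enters the proof of Theorem \ref{T1}
only through the construction of $Y$ and Theorem \ref{T4}. After that, only
lower bounds for distances are used. Hence the theorem remains true, with the
same constant, if $\Lambda_a$ is computed for any metric $g'\ge g$ while the
ball is free for $g$. Does Green's sharp inequality on closed manifolds have a
similar extension to larger metrics?

\item Hyperbolic space shows that Theorem \ref{T1} fails for $a>4n/(n-1)$. For
$n=3$ it holds exactly when $a<6$ \cite{L}, but the warped product used above
cannot reach $a\ge4$. The full range $a<4n/(n-1)$ would give the sharp bound
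$\lambda_0\le(n-1)^2/4$ for manifolds without conjugate points and with
$\Scal\ge-n(n-1)$. Theorem \ref{T3} gives $n(n-1)/4$.

\item One cannot prescribe the initial point of the segment in Theorem
\ref{T2}. For $n\ge3$, a half-cylinder $S^{n-1}\times[0,\infty)$ closed by a
convex rotationally symmetric cap has uniformly positive scalar curvature, and
the tip of the cap has no conjugate points. One may still ask how abundant
conjugate points are. For example, must a complete manifold with uniformly
positive scalar curvature contain arbitrarily long geodesics whose Morse index
is at least a fixed multiple of their length?

\item Is a complete manifold of arbitrary dimension, without conjugate points
and with $\Scal\ge0$, necessarily flat? Under bounds on the curvature, Theorem
\ref{T3} produces arbitrarily large almost flat regions. It does not exclude
curvature concentrated on a sparse set, because the test functions
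(\ref{test}) may avoid that set.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} Anghel, N., {\em On the index of Callias-type operators}, Geom.
Funct. Anal. {\bf 3} (1993) 431--438.

\bibitem{Be} Berger, M., {\em Some relations between volume, injectivity
radius, and convexity radius in Riemannian manifolds}, in: Differential
Geometry and Relativity (Reidel, 1976) 33--42.

\bibitem{Bu} Buser, P., {\em A note on the isoperimetric constant}, Ann. Sci.
\'Ecole Norm. Sup. {\bf 15} (1982) 213--230.

\bibitem{C} Callias, C., {\em Axial anomalies and index theorems on open
spaces}, Comm. Math. Phys. {\bf 62} (1978) 213--234.

\bibitem{E} Eberlein, P., {\em When is a geodesic flow of Anosov type? I},
J. Diff. Geom. {\bf 8} (1973) 437--463.

\bibitem{GL} Ge, J., Li, C., {\em A conjugate radius bound for open
three-manifolds}, arXiv:2610.09773.

\bibitem{GZ} Ge, J., Zhang, S., {\em Conjugate radius of open manifolds},
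J. Geom. Anal. {\bf 36} (2026), paper 358; arXiv:2605.28379.

\bibitem{G1} Green, L., {\em A theorem of E. Hopf}, Michigan Math. J. {\bf 5}
(1958) 31--34.

\bibitem{G2} Green, L., {\em Auf Wiedersehensfl\"achen}, Ann. of Math.
{\bf 78} (1963) 289--299.

\bibitem{Gr1} Gromov, M., {\em Filling Riemannian manifolds}, J. Diff. Geom.
{\bf 18} (1983) 1--147.

\bibitem{Gr2} Gromov, M., {\em Scalar curvature, injectivity radius and
immersions with small second fundamental forms}, J. Assoc. Math. Res. {\bf 3}
(2025) 27--71.

\bibitem{GrL} Gromov, M., Lawson, H.B., {\em Positive scalar curvature and the
Dirac operator on complete Riemannian manifolds}, Publ. Math. IHES {\bf 58}
(1983) 83--196.

\bibitem{H} Hopf, E., {\em Closed surfaces without conjugate points}, Proc.
Nat. Acad. Sci. USA {\bf 34} (1948) 47--51.

\bibitem{K} Kwong, K.-K., {\em Effect of the average scalar curvature on
Riemannian manifolds}, Calc. Var. PDE {\bf 64} (2025), paper 134.

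\bibitem{CL} Li, C., {\em Gromov's conjecture of conjugate radius bound under
nonnegative Ricci curvature}, arXiv:2612.16340.

\bibitem{RL} Li, R., {\em A sharp conjugate radius bound for open
four-manifolds with positive bi-Ricci curvature}, arXiv:2611.29593.

\bibitem{L} Liu, D., {\em The sharp conjugate radius bound at infinity for
open three-manifolds}, arXiv:2612.43841.

\bibitem{O1} OpenAI, {\em Positive scalar curvature and uniform
codimension-two width}, preprint, 23 September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, {\em Spectral scalar curvature and uniform Urysohn
width}, preprint, 5 October 2026, github.com/openai/math.

\bibitem{Se} Serre, J.-P., {\em Groupes d'homotopie et classes de groupes
ab\'eliens}, Ann. of Math. {\bf 58} (1953) 258--294.

\bibitem{Sh} Shen, Z., {\em Conjugate radius and positive scalar curvature},
Math. Z. {\bf 238} (2001) 431--439.

\bibitem{WXY} Wang, J., Xie, Z., Yu, G., {\em A proof of Gromov's cube
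inequality on scalar curvature}, J. Diff. Geom. {\bf 128} (2024).

\bibitem{X} Xu, S., {\em Local estimate on convexity radius and decay of
injectivity radius in a Riemannian manifold}, Commun. Contemp. Math. {\bf 20}
(2018).

\bibitem{Z} Zhu, B., {\em Geometry of positive scalar curvature on complete
manifold}, J. Reine Angew. Math. {\bf 791} (2022) 225--246.

\end{thebibliography}
\end{document}
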